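\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\etf}{\widetilde{E}\mathcal{F}}
\newcommand{\tEA}{\widetilde{EA}}
\newcommand{\sm}{\wedge}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\piT}{\pi^{\mathbb{T}}}
\newcommand{\Alr}[1]{A\langle #1\rangle}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Rational $S^1$-equivariant elliptic cohomology from the Hasse square.}
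\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Greenlees's theorem that an elliptic curve over a
field of characteristic zero determines a rational $S^1$-equivariant
cohomology theory whose values on representation spheres are the cohomology
groups of line bundles on the curve. The representing object is defined by one
pullback of commutative ring $S^1$-spectra, and its Mayer--Vietoris sequence on
a sphere is the adelic calculation of sheaf cohomology. The proof uses neither
the algebraic model of rational $S^1$-spectra nor spectral algebraic geometry,
and it needs no coordinate on the curve.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction.}

For the circle group $\T$, the coefficients of Borel cohomology are the
functions on the additive group, and the coefficients of equivariant $K$-theory
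are the functions on the multiplicative group. An elliptic curve has only
constant global functions, so the theory belonging to it has to be recognized
differently: its values on representation spheres should be the cohomology
groups of line bundles. Greenlees \cite{G05} showed that such a theory exists
over the rationals. We give a direct proof of his theorem.

Let $A$ be an elliptic curve over a field $k$ of characteristic $0$, and let
$A[m]$ be the kernel of multiplication by $m$. Write $\omega$ for the line of
invariant differentials, and
$\omega^*=\bigoplus_{j\in\Z}\omega^{\otimes j}=k[u,u^{-1}]$, where
$0\neq u\in\omega$ has degree $2$. Let $z$ be the standard character of $\T$ and
$\T[n]$ the subgroup of order $n$. To a virtual complex representation
$W=\sum_{m\neq0}a_mz^m$ we attach the divisor $D(W)=\sum_m a_mA[m]$.

\begin{thm}\label{main}
There is a commutative ring $\T$-spectrum $EA$ with the following properties.
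It is an algebra over $H\omega^*$, so the multiplicative cohomology theory it
represents is rational and $2$-periodic.
\begin{enumerate}
\item[(i)] For every virtual complex representation $W$ with $W^{\T}=0$, and for
$i=0,1$, there are isomorphisms
$$\tEA^{i}_{\T}(S^W)\cong H^i(A;\cO(-D(W)))
\quad\mbox{and}\quad
\tEA_{-i}^{\T}(S^W)\cong H^i(A;\cO(D(W))),$$
natural for inclusions of representations and compatible with products. In
particular $EA^{\T}_*=k[u,u^{-1}]\otimes\Lambda(\tau)$, where $\tau$ has degree
$-1$ and generates $H^1(A;\cO)$.
\item[(ii)] The construction is functorial for isomorphisms of elliptic curves
and for field extensions $k\subseteq k'$, and
$EA\sm_{Hk}Hk'\simeq E(A\times_kk')$.
\item[(iii)] For every $r\geq1$ there is a map of ring $\T$-spectra
$$p^*:\mathrm{inf}_{\T/\T[r]}^{\T}E(A/A[r])\lra EA$$
which induces pullback along $p:A\to A/A[r]$ on the groups in (i).
\end{enumerate}
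\end{thm}

\begin{remark}
This contains the main theorem of \cite{G05} (Theorems 1.1 and 10.1, in the
numbering of the arXiv version), together with the ring structure of Theorem
11.1 there. The input in \cite{G05} includes a coordinate $t_e$ on $A$, and the
statement about quotient maps carries a hypothesis on $t_e$. We may take
$E(A,t_e)=EA$ for every $t_e$, and the hypothesis is not needed. We do not
compare $EA$ with the spectra built by other methods, and we do not discuss the
separate theorem of \cite{G05} on categories of modules.
\end{remark}

The idea is as follows. The cohomology of a line bundle on $A$ can be computed
from three rings: the rational functions, the product of the completed local
rings, and the ad\`eles. A completed local ring is a ring of power series in a
logarithm, and so looks like the periodic Borel cohomology of a point. We
assign to the points of order $n$ the Borel cohomology of $\T[n]$-fixed points,
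and take the product over $n$. Inverting Euler classes in this product gives
the ad\`eles. The rational functions map to the ad\`eles, and $EA$ is the
resulting pullback.

The first equivariant elliptic cohomology was the sheaf-valued theory of
Grojnowski \cite{Groj}, made by patching the Borel cohomology of fixed point
sets over a complex curve. Greenlees obtains a $\T$-spectrum from his
classification of rational $\T$-spectra \cite{G99}: he writes down an object in
one algebraic model, uses formality to move it to a second, and computes by an
Adams sequence. Lifting the product to an $E_\infty$-structure takes a
multiplicative form of the classification \cite{GS,BGK}. Barucco \cite{Bar}
follows the same route for the $2$-torus. A different route starts from an
oriented spectral elliptic curve, builds a functor on orbispaces, and extends it
to spectra after proving a monoidality theorem. It is due to Lurie \cite{Lur}
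and Gepner--Meier \cite{GM}, and has been extended by
Linskens--Meier--Neugebauer \cite{LMN}. It gives integral theories and reaches
far beyond Theorem \ref{main}. In place of either body of theory, we need the
Thom isomorphism in ordinary cohomology (Lemma \ref{top}) and the vanishing of
higher cohomology on an affine curve (Lemma \ref{alg}).

Two pieces of earlier work are particularly close to ours. Greenlees derives a
Hasse square for his theory once it has been constructed
\cite[Section 15]{G05}, and we turn a square of this kind into the definition.
Tomasini \cite{Tom} defines a sheaf-valued theory on finite complexes, over any
field of characteristic $0$, by adelic gluing of the Borel cohomology of fixed
point sets. The point added here is that the gluing can be done directly in ring
$\T$-spectra. Representability, stability under representation spheres and
multiplicativity then need no further argument.

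The other ingredients also have a history. The square is a variant of the Tate
square \cite{GMay}, which Greenlees and Shipley \cite{GS} use to write the
rational sphere as a pullback of formal ring spectra. Right adjoints to
geometric fixed points are a basic tool in \cite{AMR}. Coordinates in completed
local rings occur in \cite{AG}, and the formal logarithm is used for this
purpose in \cite{Bar}. It is the algebraic form of the uniformization in
\cite{Groj}.

Part 1 contains one lemma from topology and one from geometry. Part 2 defines
$EA$ and computes its values on spheres. Part 3 checks the statements about
products and naturality.

\part{Background.}

The two sections of this part describe the same restricted product, first by
means of $\T$-spectra and then by means of functions on $A$.

\section{Borel cohomology of fixed points.}

\subsection{Conventions and standard facts.}
We work in the symmetric monoidal $\infty$-category $\Sp^{\T}$ of genuine
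$\T$-spectra. A \emph{ring} spectrum means an $E_\infty$-algebra; norm maps play
no role. A non-equivariant spectrum $R$ is viewed as a $\T$-spectrum by
inflation, so a ring map $R\to X$ is the same as a ring map $R\to X^{\T}$.
Graded algebras are commutative and concentrated in even degrees, and their
products are formed degreewise.

The letter $W$ denotes a virtual complex representation with $W^{\T}=0$, and $V$
denotes an actual one. We put $w(n)=\dim_{\C}W^{\T[n]}$, and define $v(n)$
similarly. These functions vanish for almost all $n$.

We use the following general facts.
\begin{enumerate}
\item[(a)] There are colimit-preserving symmetric monoidal functors
$$\Phi_n:\Sp^{\T}\lra\mathrm{Fun}(B\T,\Sp)$$
(geometric fixed points) with $\Phi_n\Sigma^\infty X=\Sigma^\infty X^{\T[n]}$
for based $\T$-spaces $X$. Pullback $\psi^*$ along a surjection $\psi:\T\to\T$ is
a colimit-preserving symmetric monoidal functor, and
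$\Phi_n\psi^*\simeq\psi^*\Phi_{n'}$ monoidally, where $\T[n']=\psi(\T[n])$.
These statements follow from their analogues for spaces, because $\Sp^{\T}$ is
obtained from based $\T$-spaces by inverting the representation spheres
\cite[Appendix C]{GM}.

\item[(b)] The spectrum $\etf=\colim_VS^V$ is an idempotent ring. The inclusions
$S^0\to S^V$ become equivalences after smashing with it, and so they identify
$S^W\sm\etf$ with $\etf$ for every $W$. For a non-equivariant spectrum $R$, the
map $R\to(\etf\sm R)^{\T}$ is an equivalence \cite[II.9]{LMS}.

\item[(c)] The functors $\piT_*(S^W\sm-)$ together detect equivalences. This
follows from the cofibre sequences $\T/\T[n]_+\to S^0\to S^{z^n}$.

\item[(d)] A graded $\Q$-algebra $M$, given the zero differential, functorially
determines a ring spectrum $HM$ with $\pi_*HM=M$. The ring $H\Q[c]$, with
$|c|=-2$, is the free commutative $H\Q$-algebra on $c$. If $S\subseteq M_0$ is a
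multiplicative set, a ring map out of $HM$ which takes $S$ to units extends over
$H(S^{-1}M)$, and the space of extensions is contractible
\cite[7.1.4, 7.2.3]{HA}.
\end{enumerate}

\subsection{The spectra $b_n$.}
By (a), the functor $\Phi_n$ has a lax symmetric monoidal right adjoint.

\begin{defn}
The ring $\T$-spectrum $b_n$ is the value of this right adjoint on $H\Q$ with
trivial action. Thus
$$[X,b_n]^{\T}_*=H^{-*}((\Phi_nX)_{h\T};\Q).$$
\end{defn}

In particular $b_n^{\T}=F(B\T_+,H\Q)$ has homotopy ring $\Q[c]$, where $c$ is
the Euler class of $z$. We fix once and for all a ring map
$H\Q[c]\to F(B\T_+,H\Q)$ taking $c$ to $c$. This makes every $b_n$ an
$H\Q[c]$-algebra.

Now let $M_1,M_2,\ldots$ be graded $\Q[c]$-algebras on which multiplication by
$c$ is injective. Put
$$M=\prod_nM_n,\qquad M(W)=\prod_nc^{-w(n)}M_n,\qquad
\bA={\prod_n}'\,M_n[c^{-1}],$$
where the restricted product $\bA$ consists of the sequences whose $n$th entry
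lies in $M_n$ for almost all $n$. Define ring $\T$-spectra
\begin{equation}\label{Y}
Y_n=b_n\sm_{H\Q[c]}HM_n,\qquad Y=\prod_nY_n.
\end{equation}
The maps $HM\to HM_n\to Y_n$ make $Y$ an $HM$-algebra.

\begin{lemma}\label{top}
There is an isomorphism of $M$-algebras $\piT_*(\etf\sm Y)\cong\bA$. For every
$W$, the map
$$\piT_*(S^W\sm Y)\lra\piT_*(S^W\sm\etf\sm Y)=\bA$$
is injective with image $M(W)$.
\end{lemma}

\begin{proof}
We start with a single factor. The homotopy orbits of $\Phi_nS^{-W}$ form the
Thom spectrum of a virtual complex bundle of rank $-w(n)$ over $B\T$. By the
Thom isomorphism,
$$\piT_*(S^W\sm b_n)=[S^{-W},b_n]^{\T}_*$$
is a free $\Q[c]$-module on one generator of degree $2w(n)$. Consider the
inclusion $S^W\to S^{W+z^m}$. If $n\nmid m$ it is a $\Phi_n$-equivalence, and
takes a generator to a generator. If $n\mid m$ it takes a generator to the Euler
class $mc$ times a generator.

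Since $\T$-fixed points commute with colimits and these modules are free,
$$\piT_*(S^W\sm Y_n)=\piT_*(S^W\sm b_n)\otimes_{\Q[c]}M_n.$$
Passing to the colimit along the inclusions, we find that
$\piT_*(\etf\sm Y_n)=M_n[c^{-1}]$ as an $M_n$-algebra, and that
$\piT_*(S^W\sm Y_n)$ embeds in it as $c^{-w(n)}M_n$.

Smashing with the invertible object $S^W$ preserves products, so
$\piT_*(S^W\sm Y)=M(W)$. The ring map given by the projections,
$$\piT_*(\etf\sm Y)=\colim_VM(V)\lra\prod_nM_n[c^{-1}],$$
is therefore injective with image $\bigcup_VM(V)$. This union is $\bA$, because
every finitely supported function of $n$ is bounded above by some $v$.
\end{proof}

\section{Functions near the torsion points.}\label{sec:curve}

We now take the algebras $M_n$ from the curve. Let $\Alr{n}$ be the reduced
divisor of points of exact order $n$. In characteristic $0$ the scheme $A[m]$ is
reduced, so $A[m]=\sum_{n|m}\Alr{n}$ and
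$$D(W)=\sum_nw(n)\Alr{n}.$$

Let $\hO_n$ be the product of the completed local rings of $A$ at the points $P$
of $\Alr{n}$. Each factor has the form $k(P)[[t]]$, and there $u=g(t)\,dt$ with
$g(0)\neq0$. Integrating term by term gives a unique \emph{logarithm}
$\ell_n\in\hO_n$ which vanishes on $\Alr{n}$ and satisfies $d\ell_n=u$. It
vanishes to exactly the first order at each $P$.

\begin{defn}\label{Mn}
Let $M_n=\hO_n\otimes_k\omega^*$, made into a $\Q[c]$-algebra by
$c\mapsto\ell_nu^{-1}$. Let $K=\cK\otimes_k\omega^*$, where $\cK$ is the ring of
rational functions on $A$ with no poles away from the torsion points.
\end{defn}

Rescaling $u$ rescales $\ell_n$ by the same factor, so the definition involves
no choice. Since $u$ is a unit, $M_n[c^{-1}]=M_n[\ell_n^{-1}]$. Hence $\bA$ is
the localization of $M$ at the degree $0$ elements $(\ell_n^{v(n)})_n$. A
rational function has finitely many poles, so Laurent expansion defines a map of
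$\omega^*$-algebras $K\to\bA$.

The next lemma is the classical description of cohomology by r\'epartitions
\cite[Chapter II]{Serre}, using only the torsion points.

\begin{lemma}\label{alg}
The map $K\to\bA/M(W)$ has kernel $H^0(A;\cO(D(W)))\otimes\omega^*$ and cokernel
$H^1(A;\cO(D(W)))\otimes\omega^*$.
\end{lemma}

\begin{proof}
By periodicity it suffices to work in degree $0$. Choose $N$ so that $D(W)$ is
supported on $A[N]$, and let $j:U_N\to A$ be the inclusion of the complement of
$A[N]$. There is an exact sequence of sheaves
\begin{equation}\label{res}
0\lra\cO(D(W))\lra j_*\cO_{U_N}\lra\cQ_N\lra0,
\end{equation}
where $\cQ_N$ is a sum of skyscraper sheaves with
$$\Gamma(\cQ_N)=\bigoplus_{n|N}\hO_n[\ell_n^{-1}]\,/\,\ell_n^{-w(n)}\hO_n.$$
Both $j$ and $U_N$ are affine, so $j_*\cO_{U_N}$ has no higher cohomology, and
neither has $\cQ_N$. Thus $H^0$ and $H^1$ of $\cO(D(W))$ are the kernel and
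cokernel of $\cO(U_N)\to\Gamma(\cQ_N)$. The colimit of these maps over $N$,
ordered by divisibility, is the degree $0$ part of $K\to\bA/M(W)$.
\end{proof}

In the colimit over $N$, the resolution \eqref{res} is compatible with
inclusions of divisors, with multiplication by functions in $\cK$, and with
pullback along field extensions and isogenies. The identifications in the lemma
are therefore compatible with these operations too.

\part{The construction.}

It remains to glue the rational functions to $Y$ along the ad\`eles.

\section{The ring spectrum of an elliptic curve.}\label{sec:EA}

Let $Y$ be the ring \eqref{Y} formed from the algebras of Definition \ref{Mn}.
By Lemma \ref{top}, the map $HM\to(\etf\sm Y)^{\T}$ induces the inclusion
$M\subseteq\bA$ on homotopy groups. As $\bA$ is a localization of $M$, fact (d)
extends this map canonically to an equivalence of rings
$H\bA\to(\etf\sm Y)^{\T}$. We obtain a ring map $HK\to H\bA\to\etf\sm Y$. Its
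target is an $\etf$-algebra, so it extends to a ring map
$$\gamma:\etf\sm HK\lra\etf\sm Y.$$
By (b), the effect of $\gamma$ on $\piT_*$ is the Laurent expansion $K\to\bA$.

\begin{defn}\label{EA}
The ring $\T$-spectrum $EA$ is the pullback
$$\begin{array}{ccc}
EA&\lra&\etf\sm HK\\
\downarrow&&\phantom{\gamma}\downarrow\gamma\\
Y&\lra&\etf\sm Y.
\end{array}$$
\end{defn}

The maps $M\to\bA\leftarrow K$ are maps of $\omega^*$-algebras, so this is a
square of $H\omega^*$-algebras.

\begin{thm}\label{spheres}
For $i=0,1$ and $j\in\Z$ there is an isomorphism
$$\tEA^{\T}_{2j-i}(S^W)\cong H^i(A;\cO(D(W)))\otimes\omega^{\otimes j},$$
natural for inclusions of representations.
\end{thm}

\begin{proof}
Smash the square with $S^W$ and apply $\piT_*$. By (b) and Lemma \ref{top}, the
Mayer--Vietoris sequence reads
\begin{equation}\label{MV}
\cdots\lra\tEA^{\T}_*(S^W)\lra K\oplus M(W)\lra\bA\lra
\tEA^{\T}_{*-1}(S^W)\lra\cdots.
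\end{equation}
The terms $K$, $M(W)$ and $\bA$ lie in even degrees, and $M(W)\to\bA$ is
injective. Hence $\tEA^{\T}_{2j}(S^W)$ and $\tEA^{\T}_{2j-1}(S^W)$ are the
kernel and cokernel of $K\to\bA/M(W)$ in degree $2j$. These are identified by
Lemma \ref{alg}.

An inclusion $W\subseteq W'$ induces the identity on $K$ and $\bA$, and the
inclusion $M(W)\subseteq M(W')$. On the kernel and cokernel it therefore induces
the maps coming from $\cO(D(W))\subseteq\cO(D(W'))$.
\end{proof}

The formula for cohomology in Theorem \ref{main}(i), and its naturality, follow
because $\tEA^i_{\T}(S^W)=\tEA^{\T}_{-i}(S^{-W})$. Representations with fixed
vectors are covered as well: adding a trivial summand $\C^d$ suspends $2d$
times, which tensors homology with $\omega^{\otimes-d}$ and cohomology with
$\omega^{\otimes d}$. Thus $EA$ is of type $A$ in the sense of
\cite[Section 3]{G05}.

\begin{remark}
The proof uses only that $\ell_n$ is a local equation for $\Alr{n}$. One could
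instead let $c$ act on $M_n$ through the elements $t_n/Dt$ which
\cite{G05} derives from a coordinate, and Theorem \ref{spheres} would still
hold. We prefer the logarithm because it requires no choice and behaves well
under quotient maps.
\end{remark}

\part{Properties.}

The remaining assertions of Theorem \ref{main} are read off from the defining
square.

\section{Products.}

\begin{prop}\label{products}
Under the isomorphisms of Theorem \ref{spheres}, the product
$$\tEA^{\T}_*(S^W)\otimes\tEA^{\T}_*(S^{W'})\lra\tEA^{\T}_*(S^{W+W'})$$
is the cup product in sheaf cohomology, extended $\omega^*$-linearly.
\end{prop}

\begin{proof}
The ring map $EA\to\etf\sm HK$ sends $\tEA^{\T}_*(S^W)$ to $K$. By \eqref{MV} it
is injective in even degrees and zero in odd degrees. So even classes multiply
as functions do, and the product of two odd classes is zero, as it is in sheaf
cohomology.

The sequence \eqref{MV} comes from a cofibre sequence of $EA$-modules. An even
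class with image $f\in K$ acts on the term $\bA$ through the ring map
$EA\to\etf\sm Y$, and hence by multiplication by $f$. The induced map on the
cokernel of Lemma \ref{alg} is the cup product with $f$ on $H^1$.
\end{proof}

Since $H^0(A;\cO)=k$ and $H^1(A;\cO)$ is one dimensional, the case $W=W'=0$
gives $EA^{\T}_*=k[u,u^{-1}]\otimes\Lambda(\tau)$. This completes the proof of
Theorem \ref{main}(i). It also shows that the curve can be recovered from the
theory, as $\mathrm{Proj}\bigoplus_{a\geq0}\tEA^{\T}_0(S^{az})$.

\section{Changing the curve.}

\subsection{Isomorphisms and field extensions.}
By a morphism $(k,A)\to(k',A')$ we mean a homomorphism of fields $k\to k'$
together with an isomorphism of elliptic curves $A'\cong A\times_kk'$. The
following is Theorem \ref{main}(ii).

\begin{prop}
The assignment $(k,A)\mapsto EA$ is a functor to ring $\T$-spectra. For every
morphism, the induced map $EA\sm_{Hk}Hk'\to EA'$ is an equivalence.
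\end{prop}

\begin{proof}
Pullback of functions and differentials makes $\omega^*$, $M_n$, $K$ and $\bA$
into functors, compatibly with the maps between them. It preserves $c$, by the
uniqueness of the logarithm. From these algebras $EA$ is obtained by applying
$H$ and forming smash products, products, a localization and a pullback, all of
which are functorial.

By the naturality of \eqref{MV}, the map $EA\sm_{Hk}Hk'\to EA'$ induces on
$\piT_{-i}(S^W\sm-)$, for $i=0,1$, the base change map
$$H^i(A;\cO(D(W)))\otimes_kk'\lra H^i(A';\cO(D(W))).$$
This is an isomorphism by flat base change. Periodicity and (c) finish the
proof.
\end{proof}

\subsection{Quotient maps.}
Fix $r\geq1$. We identify $A/A[r]$ with $A$ so that $p$ becomes the
multiplication map $[r]$. We identify $\T/\T[r]$ with $\T$ so that the quotient
map becomes the $r$th power map $\psi$, and inflation becomes $\psi^*$. Since
$[r]^{-1}A[m]=A[rm]$, we have $D(\psi^*W)=[r]^*D(W)$. Theorem \ref{main}(iii)
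now takes the following form.

\begin{prop}
There is a ring map $\psi^*EA\to EA$ such that, for $i=0,1$, the induced map
$\tEA^{\T}_{-i}(S^W)\to\tEA^{\T}_{-i}(S^{\psi^*W})$ is
$$[r]^*:H^i(A;\cO(D(W)))\lra H^i(A;\cO(D(\psi^*W))).$$
\end{prop}

\begin{proof}
For each $n$ let $n'=n/\gcd(n,r)$. Then $\psi(\T[n])=\T[n']$, and $[r]$ maps
$\Alr{n}$ to $\Alr{n'}$. The point is that both $\psi$ and $[r]$ multiply $c$ by
$r$.

On the topological side, let $\beta_n:\psi^*b_{n'}\to b_n$ be the ring map
adjoint to
$$\Phi_n\psi^*b_{n'}\simeq\psi^*\Phi_{n'}b_{n'}\lra\psi^*H\Q=H\Q,$$
where the arrow comes from the counit. By adjunction, the composite
$b_{n'}^{\T}\to(\psi^*b_{n'})^{\T}\to b_n^{\T}$ is the self-map of
$F(B\T_+,H\Q)$ induced by $B\psi$, which takes $c$ to $rc$. As $H\Q[c]$ is free,
we may choose a homotopy making $\beta_n$ compatible with the endomorphism
$c\mapsto rc$ of $H\Q[c]$.

On the geometric side, $[r]^*u=ru$. Hence $[r]^*\ell_{n'}=r\ell_n$, since both
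sides vanish on $\Alr{n}$ and have differential $ru$. Let $\phi$ denote pullback
of functions along $[r]$, extended $\omega^*$-linearly. Then
$\phi:M_{n'}\to M_n$ also takes $c$ to $rc$. Each $n'$ arises from only finitely
many $n$, so $\phi$ defines compatible endomorphisms of $M$, $\bA$ and $K$.

Combining the two sides gives ring maps
$$\psi^*Y\lra\psi^*Y_{n'}=\psi^*b_{n'}\sm_{H\Q[c]}HM_{n'}
\xrightarrow{\ \beta_n\sm H\phi\ }Y_n.$$
They assemble to a ring map $\psi^*Y\to Y$ compatible with the endomorphism
$H\phi$ of $HM$. The representations $\psi^*V$ are cofinal up to their kernels:
each $\T[n]$ fixes arbitrarily large subspaces of them, while $\T$ fixes none.
Comparing fixed points therefore gives $\psi^*\etf\simeq\etf$ under $S^0$, and
we obtain a ring map $\psi^*(\etf\sm Y)\to\etf\sm Y$. It is compatible with
$H\phi$ on $HM$, hence on $H\bA$ by the uniqueness in (d), and hence on $HK$.

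We have now mapped $\psi^*$ of the diagram
$$Y\lra\etf\sm Y\longleftarrow\etf\sm HK$$
to the diagram itself, and taking pullbacks gives $\psi^*EA\to EA$. The induced
map from the sequence \eqref{MV} for $W$ to the sequence for $\psi^*W$ is $\phi$
on $K$ and on $\bA$. By the naturality of Lemma \ref{alg}, it is $[r]^*$ on
sheaf cohomology.
\end{proof}

\end{document}
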